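# Exact Multiscale Statistics of Off-Diagonal Matrix Elements in an Integrable Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In integrable systems, the statistics of off-diagonal matrix elements depend on the distance $d=L^\gamma$ between the sampled eigenstates. For vertex operators of the massless boson, Orlov, Sharipov and Ilievski inferred this dependence from numerical sampling. Here we solve their ensembles at every scale $0<\gamma<1$. We prove the proposed exponents and obtain both scaling functions, with their constants. We also determine the limit distributions, which differ from the fitted ones. Below $\gamma=1/3$ the law is Gaussian, above it the law is a weighted chi-square series that is not Gumbel, and at the crossover it is an independent sum of the two. Finally, we extend the known suppression formula for staircase states to all pairs of eigenstates, which gives the full range of exponents possible at a given distance.

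## I. Introduction

An isolated quantum many-body system can reach equilibrium under its own dynamics. The eigenstate thermalization hypothesis (ETH) [1] traces this ability to the matrix elements of local observables between energy eigenstates. In chaotic systems, the off-diagonal elements between nearby states are expected to be exponentially small in the system size $L$, with random factors of order one.

Integrable systems behave differently. In the Lieb–Liniger gas, Essler and de Klerk [2] found typical elements of size $\exp(-cL\log L-LM)$ and fitted the random variable $M$ by a Fréchet law. Rottoli and Alba [3] reported Gumbel statistics in the Heisenberg chain; see also the review [4].

Orlov, Sharipov and Ilievski [5] showed that these observations probe one member of a family of fluctuation scales $L^\gamma$. For a massless boson they computed the suppression of matrix elements between staircase states. They then sampled ensembles with tunable fluctuations and found non-analytic exponents, with kinks at $\gamma=1/2$ for the mean and $\gamma=1/3$ for the width. Their ensemble results are numerical, and they had no prediction for the width. This leaves a question: *what are the exact scaling functions and limit laws, and what singles out the scale $1/3$?*

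We answer it by writing the logarithm of a matrix element as a quadratic form in the profiles of two Young diagrams. Its short-range and long-range parts fluctuate for different reasons, and we determine both.

*Outline.* Section II defines the problem. Section III states the results and compares them with earlier work. Section IV derives the quadratic form, and Sec. V deduces the results from it. The probabilistic estimates are proved in the appendices.

## II. Multiscale statistics of matrix elements

*Eigenstates and observable.* The model is the quantum Benjamin–Ono hierarchy at its free-fermion point. Its eigenstates are Schur states labeled by Young diagrams $\lambda$. The cell in column $i$ and row $j$ carries the Bethe root $i-j$. Its arm and leg with respect to $\lambda$ are $a_\lambda=\lambda_j-i$ and $l_\lambda=\lambda^T_i-j$.

We fix $\alpha\in\mathbb R\setminus\mathbb Z$. The vertex operator $\hat V_\alpha={:}e^{i\alpha\hat\varphi(0)}{:}$ has the matrix elements [5–7]

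$$|\langle\lambda|\hat V_\alpha|\mu\rangle|=\prod_{\square\in\lambda}\frac{|a_\mu+l_\lambda+1+\alpha|}{a_\lambda+l_\lambda+1}\prod_{\square\in\mu}\frac{|a_\lambda+l_\mu+1-\alpha|}{a_\mu+l_\mu+1}.\tag{1}$$

The suppression rate is $\kappa_{\lambda\mu}=-L^{-1}\log|\langle\lambda|\hat V_\alpha|\mu\rangle|^2$. The distance $\mathrm{dist}(\lambda,\mu)$ is the number of cells belonging to exactly one diagram, divided by $L$.

*Modified Vershik ensembles.* Put $c=\pi/\sqrt6$, let $\mathsf W$ be a standard Brownian motion, and define

$$\bar y(t)=-\frac Lc\log(1-e^{-ct/L}),\qquad s(t)=-\bar y'(t),\qquad \eta(t)=\mathsf W\!\left(d^2s(t)/c\right).\tag{2}$$

A diagram is obtained by rounding the numbers $y_j=\bar y(j)+\eta(j)$ down, keeping the positive ones and sorting them. This is the sampling rule of Ref. [5].

We draw $\lambda$ and $\mu$ independently and write $\kappa$ and $\delta\kappa$ for the mean and standard deviation of $\kappa_{\lambda\mu}$. Their growth exponents in $L$ are $p(\gamma)$ and $q(\gamma)$. Throughout,

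$$d=L^{\gamma+o(1)},\quad 0<\gamma<1,\qquad u=\frac{d^2}{L}\log\frac Ld,\qquad v=\frac d{L^{1/3}}.$$

## III. Main results and Discussion

### A. Scaling of matrix elements

#### 1. Arbitrary pairs of eigenstates

Let $w_\lambda(k)$ be the number of Bethe roots of $\lambda$ equal to $k$, and let $h=w_\lambda-w_\mu$.

**Theorem 1.** *There is a constant $C_\alpha$ such that, for all diagrams,*

$$\big|L\kappa_{\lambda\mu}-\mathcal H[h]\big|\le C_\alpha\sqrt{|\lambda|+|\mu|},\qquad \mathcal H[h]=\sum_{k<l}\frac{(h(k)-h(l))^2}{(k-l)^2}.\tag{3}$$

*If both diagrams have $O(L^2)$ cells and fit in a square of side $N$, then*

$$\frac{L}{N^2}\,\mathrm{dist}^2-O(1)\le\kappa_{\lambda\mu}\le 8\,\mathrm{dist}+O(1).\tag{4}$$

*For $N=O(L)$ and $\mathrm{dist}\asymp L^\gamma$, every growth exponent of $1+|\kappa_{\lambda\mu}|$ in $[\max(0,2\gamma-1),\gamma]$ occurs.*

#### 2. Scaling functions in modified Vershik ensembles

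**Theorem 2.** *As $L\to\infty$,*

$$\boxed{\kappa=\kappa_0(\alpha)+\frac{4\sqrt6}{\pi}\,u+o(1+u),}\tag{5}$$

$$\boxed{\delta\kappa=(1+o(1))\,L^{-1/3}\sqrt{\sigma_1^2v^{-2}+\sigma_2^2v^4}.}\tag{6}$$

*The constants are*

$$\kappa_0=\frac1c\left[C_0+\log\frac{\pi^2}{\sin^2\pi\alpha}\right],\qquad C_0=4\sum_{n\ge1}\log\frac{n+1}n\left[n+\frac12-n(n+1)\log\frac{n+1}n\right],\tag{7}$$

$$\sigma_1^2=\frac1{4\pi^6c}\sum_{n\ge1}\frac1{n^6}\int_0^1\frac{|\widehat K_\alpha(2\pi n\rho)|^2}{\rho^2(1-\rho)^2}\,\mathrm d\rho,\qquad \sigma_2^2=20-\frac{48}{\pi^2}\left(3+\gamma_E^2+2\gamma_1\right).\tag{8}$$

*Here $\widehat K_\alpha(\theta)=-\sum_{m\in\mathbb Z}e^{-im\theta}\log|1-(m+\alpha)^{-2}|$, $\gamma_E$ is Euler's constant, and $\gamma_1$ is the first Stieltjes constant.*

All three constants are positive. Hence $p(\gamma)=\max(0,2\gamma-1)$ and $q(\gamma)=\max(-\gamma,2\gamma-1)$.

#### 3. Distributions of matrix elements

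Consider the kernel $-\log|x-x'|$, compressed to the mean-zero functions in $L^2(\mathbb R,\tfrac14\mathrm{sech}^2(x/2)\,\mathrm dx)$. Let $\nu_1\ge\nu_2\ge\dots\ge0$ be its eigenvalues. With independent standard Gaussians $\mathcal N,Z_1,Z_2,\dots$, set

$$\mathcal X=\frac2c\sum_{n\ge1}\nu_n(Z_n^2-1).\tag{9}$$

**Theorem 3.** *The following limits hold in distribution:*

- *If $v\to0$, then $d\,(\kappa_{\lambda\mu}-\kappa)\to\sigma_1\mathcal N$.*
- *If $v\to v_0\in(0,\infty)$, then $L^{1/3}(\kappa_{\lambda\mu}-\kappa)\to\sigma_1\mathcal N/v_0+v_0^2\mathcal X$.*
- *If $v\to\infty$, then $(L/d^2)(\kappa_{\lambda\mu}-\kappa)\to\mathcal X$.*

*The variable $\mathcal X$ has variance $\sigma_2^2$, does not depend on $\alpha$, and is not Gumbel distributed.*

### B. Discussion

#### 1. Origin of the scale $1/3$

Long-wavelength fluctuations of the shapes change $\kappa_{\lambda\mu}$ by an amount of order $d^2/L$. They produce $\mathcal X$.

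The Gaussian term comes from rounding. For small $d$, the boundary of each diagram is locally a digitized straight line, and the local contribution to $\kappa_{\lambda\mu}$ depends on the relative phase of the two lines. This phase diffuses and is randomized after $L/d^2$ steps. There are therefore about $d^2$ independent domains, whose average fluctuates by $1/d$. The two effects balance at $d^3=L$.

#### 2. Comparison with the numerical results

The table compares our formulas, evaluated by hand, with the fits of Ref. [5] at $\alpha=0.2$.

| Quantity | This work | Fit in Ref. [5] |
|---|---|---|
| Intercept of $\kappa(u)$ | $3.12$ | $\approx3$ |
| Slope of $\kappa(u)$ | $3.119$ | $2.72$ |
| $\sigma_2$ | $2.121$ | $\approx2$ |
| $\sigma_1$ | $\approx0.27$ | $\approx0.3$ |
| Crossover $v_\star=(\sigma_1^2/2\sigma_2^2)^{1/6}$ | $\approx0.45$ | $\approx0.45$ |

The last two rows use only a rough estimate of the integral in Eq. (8). The slope multiplies a leading logarithm, so slow convergence is to be expected.

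Theorem 3 corrects the two fitted distributions. The skewness seen below $\gamma=1/3$ is absent from the limit law, and the Gumbel law above it is an approximation. A centered Gumbel variable is itself a series of the type (9), with weights proportional to $1,1,\frac12,\frac12,\dots$, which makes the quality of that fit natural.

#### 3. Comparison with other work

For two staircases, $h$ is a plateau of height $d/2$, and $\mathcal H[h]=\frac12d^2\log(L/d)+O(d^2+L)$. Equation (3) thus contains the term $u/2$ of Ref. [5]. That logarithm comes from the two ends of the plateau, whereas the logarithm in Eq. (5) comes from roughness along the whole profile. By Theorem 1, the distance alone does not fix the suppression exponent.

Quadratic forms like $\mathcal H$ go back to the hook integral of Logan–Shepp and Vershik–Kerov [8]. Reference [2] derived a logarithmic energy at order $L^2$ for different macrostates. Weighted chi-square limits of degenerate quadratic statistics are classical [9]; see Ref. [10] for logarithmic energies of independent points. These results do not cover the rounding and sorting in Eq. (2), which determine $\kappa_0$, $\sigma_1$ and the cutoff of the logarithm in Eq. (5).

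## IV. General framework

### A. An exact quadratic form

Write $\nabla_mf(k)=f(k+m)-f(k)$, and let $\Delta$ be the lattice Laplacian. Put $\ell_\alpha(m)=\log|m+\alpha|$, with the convention $\ell_0(0)=0$, and define

$$K_\alpha=-\Delta\ell_\alpha,\qquad D=\ell_\alpha-\ell_0,\qquad \beta_m=D(m-1)-D(m).$$

Then $K_0(m)=m^{-2}+O(m^{-4})$, $D(m)=\alpha/m+O(m^{-2})$ and $\beta_m=O(m^{-2})$. Each of $K_0$, $K_\alpha$ and $\beta$ sums to zero over $\mathbb Z$.

Let $W_\lambda(z)=\sum_kw_\lambda(k)z^k$. We use the character formula of Carlsson and Okounkov [6], at $z_1z_2=1$:

$$\sum_{\square\in\lambda}z^{a_\mu+l_\lambda+1}+\sum_{\square\in\mu}z^{-a_\lambda-l_\mu-1}=W_\mu(z)+W_\lambda(z^{-1})+(z-2+z^{-1})W_\mu(z)W_\lambda(z^{-1}).$$

Replacing $z^m$ by $\ell_\alpha(m)$ gives the logarithm of the numerator of Eq. (1). The pairs $(\lambda,\lambda)$ and $(\mu,\mu)$, with $\ell_0$, give the logarithms of the squared hook products. After summation by parts,

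$$\begin{aligned}L\kappa_{\lambda\mu}={}&\sum_{m\ge1}K_0(m)\|\nabla_mh\|_2^2+2\sum_{k,l}D(k-l)\nabla_1w_\mu(k)\nabla_1w_\lambda(l)\\&-2\sum_kD(k)\,[w_\mu(k)+w_\lambda(-k)].\end{aligned}\tag{10}$$

### B. Expansion around the limit shape

We assign to row $t$ the *position* $\bar z(t)=\bar y(t)-t$. The inverse function is $\tau(k)=(L/c)\log(1+e^{-ck/L})$. Set

$$\rho=-\tau'=\frac1{1+e^{ck/L}},\qquad \chi=\rho(1-\rho)=\frac Lc\,\tau''.$$

At corresponding points, $\rho=1/(1+s)$ and $\chi=\rho^2s$. The noise $\eta$ has independent increments as the position increases. Its variance is $\epsilon s/\rho$ per row, or $\epsilon s$ per unit of position, where

$$\epsilon=d^2/L,\qquad \bar\epsilon=1+\epsilon.$$

Let $J(k)=\#\{j\ge1:\lambda_j-j\ge k\}=w_\lambda(k)+\max(-k,0)$ and $\phi=J-\tau$. Then $w=\bar w+\phi$, with $\bar w(k)=\tau(|k|)$. Substituting in Eq. (10) and summing the bilinear term by parts gives

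$$L\kappa_{\lambda\mu}=E_0+E_1+\sum_k\sum_{m\ne0}Y_m(k),\tag{11}$$

$$Y_m=\tfrac12K_0(m)(\nabla_m\phi_\lambda-\nabla_m\phi_\mu)^2+2\beta_m\nabla_m\phi_\mu\nabla_1\phi_\lambda.\tag{12}$$

The constant $E_0$ is Eq. (10) evaluated at $w_\lambda=w_\mu=\bar w$. The odd part of $D$ cancels in it. The even part is summable, with sum $\log|\sin(\pi\alpha)/\pi|$ by Euler's product. Moreover, $2\bar w(0)-\|\nabla_1\bar w\|_2^2\sim\sum_k\chi\sim L/c$. Hence

$$E_0=\frac Lc\log\frac{\pi^2}{\sin^2\pi\alpha}+o(L).\tag{13}$$

Since $\Delta\bar w=\Delta\tau-\delta_0$, the linear term is

$$E_1=-2\sum_k[\phi_\mu(k)+\phi_\lambda(-k)]\,(D*\Delta\tau)(k).\tag{14}$$

Here $0\le\Delta\tau\le C/L$ and $\sum\Delta\tau=1$, so $|D*\Delta\tau|\le C\log L/L$.

## V. Scaling properties of matrix elements

### A. Arbitrary pairs: proof of Theorem 1

We have $\|\nabla_1w_\lambda\|_2^2=2w_\lambda(0)\le2\sqrt{|\lambda|}$ and $\|\nabla_mh\|_2\le m\|\nabla_1h\|_2$. Replacing $K_0(m)$ by $m^{-2}$ in Eq. (10) therefore costs no more than the error in Eq. (3).

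The bilinear term obeys the same bound, because convolution with $D$ is bounded on $\ell^2$ by Hilbert's inequality.

In the linear term, the summable part of $D$ contributes $O(w(0))$. The remainder is bounded by $|\alpha|\sum_{k\ge1}|w(k)-w(-k)|/k$. Use $|w(k)-w(-k)|\le k$ for $k\le\sqrt{|\lambda|}$, and $\sum w=|\lambda|$ for larger $k$. This proves Eq. (3).

Next, $\|h\|_1=L\,\mathrm{dist}$ and $|\nabla_1h|\le1$. Assign each pair $k,l$ to the site with the larger $|h|$. This gives

$$\mathcal H[h]\le\sum_k\sum_{l\ne k}\min\!\left(1,\frac{4h(k)^2}{(k-l)^2}\right)\le8\|h\|_1.$$

Keeping only pairs with $|k|<N\le|l|$ gives $\mathcal H[h]\ge2\|h\|_2^2/N\ge\|h\|_1^2/N^2$. Equation (4) follows.

Finally, let $f$ be a triangular wave supported in $[L/4,L/2]$, with amplitude $d$ and wavelength $\ell\in[16d,L/4]$. The functions $\lceil(L-|k|)_+/2\rceil$ and $\lceil(L-|k|)_+/2+f(k)\rceil$ are profiles of diagrams at distance of order $d$. Each period contributes order $d^2$ to $\mathcal H[f]$, and the rounding error has $\mathcal H=O(L)$. Thus $1+|\kappa_{\lambda\mu}|\asymp1+d^2/\ell$, and varying $\ell$ gives all the stated exponents. ∎

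### B. Modified Vershik ensembles

*Conventions.* Put $\Theta=\log L$. We write $A\lesssim B$ if $|A|\le\Theta^CB$ outside an event whose probability is smaller than every power of $L$. Our variables are polynomially bounded in $L+|\lambda|+|\mu|$, whose moments grow polynomially in $L$. Such events can therefore be discarded in means, conditional means and variances.

We fix $\delta>0$, sufficiently small in terms of $\gamma$, and set $M=L^{1-4\delta}$. We split the double sum in Eq. (11) into $Q_>$ and $Q_<$, according to whether the lag $|m|$ exceeds $M$.

*Gaussian approximation.* The covariance of $\eta$ shows that

$$G(k):=\rho(k)\,\eta(\tau(k))=\frac d{\sqrt c}\,\mathsf B(\rho(k)),$$

where $\mathsf B$ is a standard Brownian bridge. Appendix A proves the following bounds.

**Lemma 1.** *Uniformly in $k$ and $|m|\le L$,*

$$\phi\lesssim\bar\epsilon+d\sqrt\chi,\qquad\nabla_m\phi\lesssim\bar\epsilon+\sqrt{\epsilon\chi|m|}.\tag{15}$$

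*Moreover, $\|\phi\|_1\lesssim Ld$ and $\|\phi-G\|_2^2\lesssim L(\bar\epsilon^2+\epsilon d)$.*

In particular $E_1\lesssim d$, which is negligible in both the mean and the width.

*Long lags.* The $\beta$ terms of $Q_>$ are $\lesssim M^{-1}\|\phi_\mu\|_\infty\|\nabla_1\phi_\lambda\|_1\lesssim dL/M$. In the other terms, replacing $\phi$ by $G$ costs $\lesssim(L/M)\,d\,(\bar\epsilon+\sqrt{\epsilon d})$. Both errors are $o(d^2)$.

Let $\mathsf B_-=(\mathsf B_\lambda-\mathsf B_\mu)/\sqrt2$, and parametrize its time as $\rho(L\xi)$. Two points $L\xi$ and $L\xi'$ lie together in $m-\min(m,n)$ intervals $[k,k+m)$, where $n=|\lfloor L\xi\rfloor-\lfloor L\xi'\rfloor|$. Constant kernels drop out because $\int\mathrm d\mathsf B_-=0$. Therefore

$$Q_>=\frac{2d^2}c\iint\mathcal K_L\,\mathrm d\mathsf B_-\,\mathrm d\mathsf B_-+o(d^2),\qquad\mathcal K_L=-\sum_{m>M}K_0(m)\min(m,n).$$

The kernel $\mathcal K_L+\log(L/M)+1$ tends to $-\log|\xi-\xi'|$ and is dominated by $C+|\log|\xi-\xi'||$. It thus converges in $L^2(\mathrm d\rho\,\mathrm d\rho')$. Under $\mathrm d\rho$, the variable $c\xi$ has density $\frac14\mathrm{sech}^2(x/2)$. The isometry for double Wiener integrals and the spectral theorem give, in mean square,

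$$Q_>-\mathbb EQ_>=d^2\mathcal X+o(d^2),\qquad\mathbb EQ_>=\frac{2d^2}c\log\frac LM+O(d^2).\tag{16}$$

For the mean we used $\mathbb E\iint\mathcal K_L\,\mathrm d\mathsf B_-\mathrm d\mathsf B_-=-\iint\mathcal K_L\,\mathrm d\rho\,\mathrm d\rho'$, valid because $\mathcal K_L$ vanishes on the diagonal.

*Short lags.* Appendices C and D prove the next two statements.

**Proposition 1.** *If $\gamma>1/3$, then $\mathrm{Var}\,Q_<=o(d^4)$. If $\gamma\le1/3$, then in mean square*

$$Q_<-\mathbb EQ_<=\frac Ld\,\sigma_1\mathcal N_L+o(L/d+d^2).$$

*Here $\mathbb E\mathcal N_L^2\to1$ and $(\mathcal N_L,\mathcal X)\to(\mathcal N,\mathcal X)$ in distribution, with independent limits.*

**Proposition 2.** $\ \mathbb EQ_<=C_0L/c+(2d^2/c)\log(M/\bar\epsilon)+o(L+Lu)$.

### C. Proof of Theorems 2 and 3

Add Eq. (13), the mean in Eq. (16) and Proposition 2. The result is

$$\kappa=\kappa_0+\frac{2\epsilon}c\log\frac L{\bar\epsilon}+o(1+u).$$

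Since $\epsilon\log(L/\epsilon)=2u$ and $\epsilon\log(1+1/\epsilon)=o(1+u)$, this is Eq. (5).

Equation (16) and Proposition 1 give the three limit laws. The variables $\mathcal N_L^2$ are uniformly integrable, because they converge in distribution and their means converge to the mean of the limit. Hence $\mathbb E[\mathcal N_L\mathcal X]\to0$, and the two variances add. Appendix E shows that $\mathrm{Var}\,\mathcal X=\sigma_2^2$, which gives Eq. (6), and excludes the Gumbel law. ∎

## VI. Conclusion

We have obtained (i) the suppression rate of any pair of eigenstates at finite energy density, up to a bounded term; (ii) the exact scaling functions of the modified Vershik ensembles for all $0<\gamma<1$; and (iii) their limit distributions, including the crossover at $d\sim L^{1/3}$.

The ensemble results concern the sampling rule (2). They do not cover the endpoints $\gamma=0,1$, the alternative seed-based sampling of Ref. [5], or other couplings of the hierarchy. The Gaussian regime relies on rounding a smooth curve, so we expect it to depend on the sampling rule. The variable $\mathcal X$ uses only the macroscopic fluctuation field, which makes it the natural object to look for in interacting models.

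## Appendix A: Geometry of a sampled diagram

The first $j_0=\lfloor\epsilon\Theta^4\rfloor$ rows can move far under sorting. We call them *stray rows*; there are none if $\gamma<1/2$. A tilde denotes quantities computed after setting these entries to $+\infty$. Then $0\le\tilde J-J\le j_0$.

Let $\tilde y^\downarrow_j$ be the $j$th largest of the numbers $\max(\tilde y_i,0)$, and put $z_j=\tilde y^\downarrow_j-j$. Then $\tilde J(k)=\#\{j:z_j\ge k\}$, which we also use for real $k$.

*Proof of Lemma 1.* We may assume that all increments of $\mathsf W$ on $[0,L^3]$ and of $\mathsf B$, over a time $t$, are at most $\Theta\sqrt t+L^{-9}$. The last term is harmless, and we omit it.

Suppose $j_0<i<j$ form an inversion, meaning $y_i\le y_j$. The variance of $\eta(i)-\eta(j)$ is at most $\epsilon(1+s(i))(\bar y(i)-\bar y(j))$. Since $s(i)\le L/(ci)$,

$$\bar y(i)-\bar y(j)\le\Theta^2\epsilon\,(1+s(i))=o(L).$$

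The identity $1+s=e^{c\bar y/L}$ then gives $1+s(i)\le2(1+s(j))$. Maximizing the noise increment minus the drift gives $y_j-y_i\le\Theta^2\epsilon(1+s(j))$. Now $\tilde y_j^\downarrow$ lies between $\min_{j_0<i\le j}y_i$ and $\sup_{i\ge j}y_i$, so

$$|\tilde y_j^\downarrow-y_j|\le\Theta^2\epsilon/\rho_j,\qquad\rho_j=\frac1{1+s(j)}=1-e^{-cj/L}.$$

For $j>j_0$, both this error and $\eta(j)$ are $o(L)$. Taylor expansion of $\tau$ about $\bar z(j)$ yields

$$j-\tau(z_j)=\rho_j\eta(j)+O(\epsilon\Theta^2).\tag{A1}$$

The event $\tilde J(k)\ge j$ is the event $\tau(z_j)\le\tau(k)$. Apply Eq. (A1) at $j=\tilde J(k)$ and at the next row. If $\tilde J(k)=j_0$, the next row suffices. We obtain

$$\tilde\phi(k)-\frac d{\sqrt c}\,\mathsf B(\rho_{\tilde J(k)})\lesssim\bar\epsilon,\qquad1-\rho_{\tilde J(k)}=(1-\rho(k))\,e^{-c\tilde\phi(k)/L}.\tag{A2}$$

Thus $\tilde\phi\lesssim d$. The modulus of continuity of $\mathsf B$ now gives

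$$\tilde\phi-G\lesssim\bar\epsilon+\sqrt{\epsilon|\tilde\phi|},\qquad\nabla_m\tilde\phi\lesssim\bar\epsilon+\sqrt{\epsilon(\chi|m|+|\nabla_m\tilde\phi|)}.$$

Since $G\lesssim d\sqrt\chi$, Eq. (15) follows for $\tilde\phi$, and hence for $\phi$.

For the norms, sum these bounds over $|k|\le L\Theta^2$. To the left of this range $w=0$. To its right, $y_j\ge k$ requires $\eta(j)\ge k/2$, so $w(k)\lesssim\epsilon L^2/k^2$. The tails of $\bar w$ and $G$ are negligible in all moments. ∎

*Bulk and edges.* The *bulk* is the set where $\chi\ge\chi_*:=L^{-\delta}\min(1,\epsilon+1/d)$. There we define

$$A_m=\min(|m|,\bar\epsilon+\sqrt{\epsilon|m|}),\qquad R_m=\Theta^{C}\left(|m|+\frac1{\epsilon\chi}+\frac d{\sqrt\chi}\right),$$

with $C$ large. For small $\delta$,

$$\nabla_m\phi\lesssim A_m,\qquad R_m\lesssim M\ \ (|m|\le M),\qquad\bar\epsilon/\sqrt{\chi_*}\le dL^{-2\delta}.\tag{A3}$$

Equation (15) implies $(\nabla_m\phi)^2\lesssim\bar\epsilon|\nabla_m\phi|+\epsilon\chi|m|$. Sums of $|\nabla_1w|$ and $|\nabla_1\bar w|$ telescope on each half-line. It follows that, for $\chi_0\ge\chi_*$,

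$$\sum_{k:\,\chi<\chi_0}\ \sum_{0<|m|\le M}|Y_m(k)|\lesssim\bar\epsilon L\chi_0.\tag{A4}$$

In particular, the complement of the bulk contributes $o(L/d+d^2)$ to $Q_<$.

On a bulk interval $I$ with $R_m\le|I|\le L$, the same telescoping gives $\sum_I|\nabla_m\phi|\lesssim\chi|m||I|$. Together with Eq. (15), this yields

$$\sum_{k\in I}|Y_m(k)|\lesssim\frac{e_m|I|}{m^2},\qquad e_m=\min(\chi|m|,1)+\epsilon\chi|m|.\tag{A5}$$

The bound also holds for $\tilde Y_m$.

*Locality.* In the bulk, inverted non-stray rows have positions $\lesssim\epsilon/\chi$ apart. The rank of a row differs from its index only through its inversions. Hence $\tilde J(k)$ can be computed from any interval of rows that contains row $\tilde J(k)$ with a margin $\Theta^C\bar\epsilon/\chi$ in position. Earlier rows are set to $+\infty$ and later rows to $-\infty$. By Eq. (15), the rows with $|\bar z(j)-k|\le R_m/2$ suffice for both $\tilde J(k)$ and $\tilde J(k+m)$. We use these localized variables below.

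## Appendix B: Loss of memory

Distant noise translates a piece of the boundary by an amount of order $d$. We show that this barely changes its local statistics. The argument is a quantitative form of the Choquet–Deny principle that bounded harmonic functions of a random walk are constant.

**Lemma 2.** *Let $k$ be in the bulk and $0<|m|\le M$. Let $t$ satisfy $R_m\le k-\bar z(t)\le L^{1-3\delta}$, and let $\mathcal F$ be generated by $\eta(t')$ for $t'\ge t$. For $r=1,2$ and integers $0\le i\le j_0$,*

$$\mathbb E\big[(\nabla_m\tilde J(k-i)-\nabla_m\tau(k))^r\,\big|\,\mathcal F\big]-\mathbb E(\nabla_m\tilde\phi(k))^r\lesssim A_m^{r-1}\left(\epsilon L^{-\delta}+\frac{d|m|}L\right).$$

*Proof.* Put $X=\eta(t)$. Localize $\nabla_m\tilde\phi(k)$, truncate it at its bound (A3), and let $f(x)$ be the mean of its $r$th power given $X=x$. Shifting $k$ by $-i$ is the same as shifting $X$ by $i$. The two terms in the lemma are therefore $f(X+i)$ and $\mathbb Ef(X)$. Both arguments are $\lesssim d\sqrt s$, so it suffices to bound $f'$ on that range.

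*Step 1: smoothing.* Let $Z$ be the noise increment between row $t$ and the localization interval. It is an independent Gaussian with variance $\sigma_Z^2\ge\epsilon sR_m/3$. By the choice of $R_m$, we have $\sigma_Z\ge\Theta\bar\epsilon/\rho$. The function $f$ is the convolution of this Gaussian with a function bounded by a power of $L$.

*Step 2: relabeling one row.* Fix $x\lesssim d\sqrt s$. Put $H=dL^{-\delta}/\sqrt\chi$ and $\omega=H+|m|$, and condition on $X=x'$ with $|x'-x|\le H$. The remaining noise is $\lesssim HL^{-\delta/2}$, and $\bar\epsilon/\chi\le HL^{-\delta}$. We may therefore localize further, to the rows with $|\bar z(j)+x-k|\le4\omega$.

Replacing $y_j$ by $y_{j-1}+1$ raises the counting function by one and leaves its increments unchanged. At the last row of the window, this replacement adds an independent Gaussian step $S$. Its mean is $s_1\asymp1/\rho$ and its variance is $s_2\asymp\epsilon s/\rho$.

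We compare the relabeled sequence with the original sequence started from $X=x'+S$. Their values at the last row have the same law. The means and standard deviations of their increments differ by relative amounts $O(1/(\rho L))$. Couple the increments through the same standard Gaussians. Over the $O(\rho\omega)$ rows of the window, the sequences then differ by at most

$$\varepsilon_1\lesssim\frac{s\omega}L+\frac{\sqrt{\epsilon s\omega}}{\rho L}\lesssim\frac\omega{\rho L}.$$

Sorting is monotone. The two counting functions at $k$ thus differ by at most the number of points $z_j$ within $\varepsilon_1$ of $k$. The variable $Z$ translates all points and has density at most $1/\sigma_Z$. An interval of length $2\Theta\sigma_Z$ contains $\lesssim\rho\sigma_Z$ points. The expected difference is therefore $\lesssim\rho\varepsilon_1$, and likewise at $k+m$. With $Pf(x')=\mathbb Ef(x'+S)$, we have shown

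$$(Pf-f)(x')\lesssim A_m^{r-1}\omega/L\qquad(|x'-x|\le H).\tag{B1}$$

*Step 3: inverting $P-1$.* Put $\Lambda=s_1+s_2/s_1\le C\bar\epsilon/\rho$. Choose a smooth cutoff $b$ supported in $[-1,1]$ and equal to one on $[-\frac12,\frac12]$. Define a convolution kernel $g$ by the Fourier multiplier

$$\hat g(\theta)=b(\Lambda\theta)\,\frac{\mathrm i\theta}{e^{\mathrm is_1\theta-s_2\theta^2/2}-1}.$$

On its support the exponent has modulus less than two. Thus $s_1\hat g$ is uniformly smooth as a function of $\Lambda\theta$, and for every $n$,

$$|g(y)|\le C_n\,\rho\,\Lambda^{-1}(1+|y|/\Lambda)^{-n}.$$

Step 1 suppresses the omitted frequencies by a factor $e^{-\Theta^2/C}$. Hence $f'=g*(Pf-f)$ up to an error smaller than every power of $L$. Since $H/\Lambda\ge L^\delta/C$, Eq. (B1) gives $f'(x)\lesssim\rho A_m^{r-1}\omega/L$.

Integrate over a range $\lesssim d\sqrt s$ and use $\rho\sqrt s=\sqrt\chi$. The result is $A_m^{r-1}d\sqrt\chi\,\omega/L$, which is at most the claimed bound. ∎

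## Appendix C: Fluctuations at short lags

### 1. Variance bound

Divide the bulk into $O(\Theta)$ zones of length of order $L$. In each zone, $\chi$ is constant up to a bounded factor. For fixed $m$, divide a zone into blocks of length between $R_m$ and $2R_m$, using the largest $R_m$ in the zone.

From each block sum of $\tilde Y_m$, subtract its conditional mean given both noises at positions more than $R_m$ to the left of the block. By locality, the centered sums over every third block are martingale differences. Equation (A5) bounds the root mean square of their total by $\lesssim m^{-2}e_m\sqrt{LR_m}$.

The two diagrams remain independent under this conditioning, so Lemma 2 controls every term of Eq. (12). Replacing conditional means by unconditional means costs, in total,

$$\lesssim L\sum_{m\le M}\frac{A_m}{m^2}\left(\epsilon L^{-\delta}+\frac{dm}L\right)\lesssim d^2L^{-\delta}.$$

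Summing over $m_*\le|m|\le M$, the standard deviation of a zone's contribution is

$$\lesssim\left[\min(\sqrt\chi,m_*^{-1/2})+\epsilon\right]\left(\frac Ld+\sqrt{Ld}\right)+\sqrt L+d^2L^{-\delta}.\tag{C1}$$

For $\gamma>1/3$ and $m_*=1$, this is smaller than $d^2$ by a power of $L$.

### 2. Stray rows

This step is needed only if $j_0>0$. Let $r(y)$ count the stray entries below level $y$. Where $r$ is constant, counting entries above a level gives exactly $J(k)=\tilde J(k-r)-r$. This expression is nonincreasing and 1-Lipschitz in $r$.

For each block, the relevant levels $k+J(k)$ lie in the image under $k\mapsto k+\tau(k)$ of its $R_m$-neighborhood. These images have bounded overlap. Freeze $r$ at the left end of each image. The resulting error in $J$ is at most the variation of $r$ across the image, and these variations sum to $O(j_0)$. By Eq. (A3), the error in $Q_<$ is

$$\lesssim j_0\sum_{m\le M}m^{-2}A_mR_m\lesssim d^2L^{-2\delta}.$$

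The frozen shifts depend only on the stray entries. The localized variables depend only on rows beyond some $j_1\asymp L\chi_*$. Moreover,

$$\frac{\mathrm{Var}\,\eta(j_1)}{\mathrm{Var}\,\eta(j_0)}\lesssim\frac{\epsilon}{L\chi_*}\le L^{-4\delta}.$$

By the Markov property, the joint density of these two sets of rows, relative to the product of their marginals, is the ratio of the conditional and unconditional densities of $\eta(j_0)$. This ratio is at most two when $\eta(j_0)$ and $\eta(j_1)$ are within $\Theta$ standard deviations of zero.

For an upper bound on a mean square, we may therefore treat the shifts as independent of the bulk and condition on them. Lemma 2 allows these shifts and gives the same centering for all of them. Equation (C1) thus also bounds the deviation of the true zone sum from the mean of the tilded sum. With Eq. (A4), this proves Proposition 1 for $\gamma>1/3$.

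### 3. Gaussian limit for $\gamma\le1/3$

Since $\sqrt{Ld}\le L/d+d^2$, Eq. (C1) lets us discard all terms with $\chi<L^{-\delta}$ or $|m|>L^\delta$. The remaining sum over $m$ is $\lesssim1$ at each site.

We use Bernstein's blocking method. Take blocks of length $\ell=L^{8\delta}/\epsilon$, separated by gaps of length $L^{3\delta}/\epsilon$. Here $R_m\le L^{2\delta}/\epsilon$, because $d\le L^{o(1)}/\epsilon$. The argument of Sec. C1 bounds the fluctuation of the gaps by $\lesssim L^{-\delta}(L/d+d^2)$.

Center each block sum by its conditional mean given the noise to the left of the midpoint $k_b$ of the preceding gap. By Lemma 2, this changes the total centering by $o(d^2)$. We obtain martingale differences of size $\lesssim\ell$, which is smaller than $L/d$ by a power of $L$. It remains to compute their conditional variances.

*Reduction to diffusing phases.* Fix a block and freeze $\rho$ and $\chi$ at $k_b$. There are no inversions here, so $J(k)\ge j$ exactly when $j\le\tau(k-\eta(j))$.

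Write $\eta=X+\hat\eta$, where $X=\eta(\tau(k_b))$. On the block, $\hat\eta=O(L^{C\delta})$. The relevant rows thus lie within $L^{C\delta}$ of $t_k=\tau(k-X)$, and for these rows

$$\hat\eta(j)=\hat\eta(t_k)+O(L^{C\delta}\sqrt\epsilon).$$

Taylor expansion gives

$$\tau(k-X-\hat\eta)=\tau(k)+\theta_*+\rho\hat\eta+O(L^{C\delta}/d),$$

where $\theta_*=\tau(k_b-X)-\tau(k_b)$ is fixed by the conditioning. Finally, $\rho\hat\eta(t_k)$ is an independent Brownian motion $\mathsf W'$ evaluated at time $\epsilon\chi(k-X-k_b)+O(L^{C\delta}/d^2)$. For small $\delta$, these estimates give

$$J(k)=\lfloor\theta_k+O(L^{-\gamma/3})\rfloor,\qquad\theta_k=\tau(k)+\theta_*+\mathsf W'\big(\epsilon\chi(k-X-k_b)\big).$$

The noise in the gap supplies variance at least $L^{2\delta}/5$. Up to a negligible error in total variation, it makes $\theta_k$ uniform modulo one and independent of the subsequent increments.

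Write $\{\cdot\}$ for the fractional part. Except with conditional probability $O(L^{-\gamma/3})$,

$$\nabla_m\phi(k)=\{\theta_k\}-\{\theta_k-m\rho\}+O(L^{-\gamma/3}).$$

Let $F(\theta^\lambda,\theta^\mu)$ be $\sum_{0<|m|\le L^\delta}Y_m$ with this substitution, dropping the error term. The block sum differs from $\sum_kF(\theta_k^\lambda,\theta_k^\mu)$ by at most $\ell L^{-\gamma/7}$ in conditional root mean square. Summed in squares over the blocks, these errors are $o(L/\epsilon)=o(L^2/d^2)$.

*Conditional variance.* Expand $F$ in Fourier modes $\mathbf n=(n_1,n_2)$ on the torus. The covariance of its values at sites $k$ and $l$ is

$$\sum_{\mathbf n\ne0}|\hat F_{\mathbf n}|^2\,e^{2\pi i(n_1+n_2)(\tau(l)-\tau(k))}\,e^{-2\pi^2|\mathbf n|^2\epsilon\chi|l-k|}.\tag{C2}$$

Sum over $k,l$ in the block and multiply by $\epsilon/\ell$. Let $L\to\infty$ with $\rho$ tending to an irrational number.

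- A mode with $n_1+n_2\ne0$ contributes zero. Its phase increments are monotone and bounded away from the integers. The partial sums of the oscillating factor are therefore bounded by the Kusmin–Landau inequality, and summation by parts applies.
- The mode $(-n,n)$ contributes $|\hat F_{-n,n}|^2/(2\pi^2n^2\chi)$.

These limits may be summed over modes and blocks. Indeed, $|F|\le C$ and $\|F\|_1\le C\chi\log(1/\chi)$. Splitting the modes at $|\mathbf n|=1/\chi$ bounds the normalized block variance by

$$\epsilon\|F\|_2^2+\frac C\chi\sum_{\mathbf n\ne0}\frac{|\hat F_{\mathbf n}|^2}{|\mathbf n|^2}\le C\chi\log^3(1/\chi).$$

This is integrable against $|\mathrm dk|/L=\mathrm d\rho/(c\chi)$.

Only the mixed terms of Eq. (12) contribute to $\hat F_{-n,n}$. Use $\{x\}=\frac12-\sum_{n\ne0}e^{2\pi inx}/(2\pi in)$ and put $\theta=2\pi n\rho$. Then

$$4\pi^2n^2\hat F_{-n,n}\to-\sum_mK_0(m)|1-e^{im\theta}|^2+2(e^{i\theta}-1)\sum_m\beta_me^{-im\theta}=2\widehat K_\alpha(\theta),$$

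because $\beta_{m+1}-\beta_m=K_\alpha(m)-K_0(m)$. The conditional variances therefore sum to $(\sigma_1^2+o(1))L^2/d^2$, with $\sigma_1$ as in Eq. (8).

*Joint limit.* Take any finite collection of values of $\mathsf B_\lambda$ and $\mathsf B_\mu$ in $(0,1)$. Up to $o(1)$, each is a multiple of a sum of increments of $\eta/d$ between consecutive midpoints $k_b$.

Within one such increment, only the part in the initial half-gap correlates with $F(\theta_k^\lambda,\theta_k^\mu)$, because that part already makes the phases uniform. It carries a vanishing fraction of the variance. By the Cauchy–Schwarz inequality, the summed conditional covariances with the normalized block sums tend to zero.

We now apply the martingale central limit theorem [11]. A martingale array has a Gaussian limit if it satisfies the conditional Lindeberg condition and its conditional covariance matrix converges to a constant. The limit here is independent of the chosen bridge values. Since $\mathcal X$ is a mean-square limit of polynomials in such values, Proposition 1 follows. ∎

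## Appendix D: Mean at short lags

By Sec. C2 we may use tilded variables, and we drop the tildes. Equations (A4) and (A5) let us restrict to $\chi\ge\Theta^{-C_1}$, at a cost $o(\bar\epsilon L)$. This leaves $O(L\log\Theta)$ sites, and $\lesssim$ now absorbs powers of $1/\chi$. Fix one such site $k$.

*Locating the boundary.* Put $X=\eta(\tau(k)+2M)$. Let $\mathcal G$ be generated by the increments $\eta(t)-X$ with $|t-\tau(k)|\le2M$. These increments are independent of $X$ and are $\lesssim dL^{-2\delta}$. The standard deviation of $X$ is at least $d\Theta^{-C}$.

Group the rows into segments of $n_0=\lceil\bar\epsilon\Theta^{C_2}\rceil$ rows, with $C_2$ large. Given $\mathcal G$, the values of $X$ for which $J(k)$ lies in a given segment form an interval of length $(1+O(1/\Theta))n_0/\rho$. Its location is deterministic up to $\lesssim dL^{-2\delta}$. The density of $X$ is nearly constant on that scale. Hence

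$$\mathbb P(J(k)\in\text{segment }b\mid\mathcal G)=(1+O(1/\Theta))\,\pi_b,\tag{D1}$$

with deterministic weights $\pi_b$, apart from segments of negligible total weight. Nonnegative functions of the increments can therefore be averaged as if the segment were fixed.

We also need

$$\mathbb E\phi(k)\lesssim\bar\epsilon.\tag{D2}$$

To see this, write $\mathbb EJ(k)=\sum_j\mathbb P(J(k)\ge j)$ and use Eq. (A1). Only rows with $j-\tau(k)\lesssim d$ are uncertain. On them, the standard deviation of $\rho_j\eta(j)$ is constant up to a relative error $\lesssim d/L$. Freezing it moves each threshold by $\lesssim\epsilon$. With a constant standard deviation, Gaussian symmetry makes the sum $\tau(k)+O(1)$.

*Lags $m_1<|m|\le M$.* Put $m_1=n_0\Theta^{C_3}$. If $j$ is the first row of the segment containing $J(k)$, Eqs. (15) and (A2) give

$$\nabla_m\phi(k)=\rho\,[\eta(j-\rho m)-\eta(j)]+\mathrm{err}_m,\qquad\mathrm{err}_m^2\lesssim\bar\epsilon n_0+\epsilon\sqrt{\epsilon|m|}+\epsilon|m|M/L.$$

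For large $C_3$, $\sum m^{-2}\mathrm{err}_m^2\le\bar\epsilon\Theta^{-2}$. By Eq. (D1), the main term has mean square $(1+O(1/\Theta))\epsilon\chi|m|$. The mixed terms in Eq. (12) factor by independence, and Eq. (D2) bounds their sum by $\lesssim\bar\epsilon^2/m_1$. These lags therefore contribute

$$2\epsilon\chi\,(1+O(1/\Theta))\log(M/m_1)+O(\bar\epsilon\Theta^{-1/2}).\tag{D3}$$

*Lags $|m|\le m_1$.* For a segment, let $\vartheta\ge1$ be the least number such that

$$\rho|\eta(i)-\eta(j)|\le\vartheta\sqrt{\epsilon(1-\rho)(|i-j|+\bar\epsilon)}$$

for all rows within $3m_1$ of it. These rows are covered by $\Theta^C$ intervals of length $\bar\epsilon$. Gaussian tail bounds and the reflection principle give $\mathbb E\vartheta^4\le C\log^2\Theta$.

Repeating the inversion estimate with $\vartheta$ gives $\rho|y_j^\downarrow-y_j|\le2\vartheta^2\sqrt{\epsilon\bar\epsilon}$. Therefore

$$|\rho(z_i-z_j)-(j-i)|\le C\vartheta^2\sqrt{\epsilon(|i-j|+\bar\epsilon)}.\tag{D4}$$

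Counting the points between $k$ and $k+m$, and using Eq. (D1), we find

$$\mathbb E(\nabla_m\phi)^2\le\min\!\big(m^2,\ C+C\epsilon(|m|+\bar\epsilon)\log^2\Theta\big).$$

The lags $m_0<|m|\le m_1$ thus contribute at most

$$\frac C{1+m_0}+C\epsilon\log^3\Theta.\tag{D5}$$

If $\epsilon\ge\Theta^{-1/2}$, take $m_0=0$. Then $u\asymp\epsilon\Theta\ge\Theta^{1/2}$, so both $C_0L$ and the sum of Eq. (D5) over sites are $o(Lu)$. Summing Eq. (D3) proves Proposition 2 in this case.

*The constant term.* If $\epsilon<\Theta^{-1/2}$, take $m_0=\Theta^{1/10}$. Condition on $\mathcal G$ and on $J(k)=j$. The variable $U=\rho(z_j-k)$ is then nearly uniform on $[0,\rho(z_j-z_{j+1}))$. By Eq. (D4), this interval has length $1+O(\vartheta^2\Theta^{-1/5})$, and

$$\nabla_mJ(k)=\lfloor U-m\rho+O(\vartheta^2\Theta^{-1/5})\rfloor\qquad(|m|\le m_0).$$

Up to errors $O(\Theta^{-1/6})$, $\nabla_m\phi$ therefore has mean zero and mean square $\{m\rho\}(1-\{m\rho\})$. Summing over sites gives

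$$\frac{2L}c\sum_{m\ge1}K_0(m)\int_0^1\frac{\{m\rho\}(1-\{m\rho\})}{\rho(1-\rho)}\,\mathrm d\rho+o(L).$$

By the symmetry $\rho\leftrightarrow1-\rho$, the integral is $2\sum_{n=0}^{m-1}\int_0^1x(1-x)/(n+x)\,\mathrm dx$. Also, $\sum_{m>n}K_0(m)$ equals $\log(1+1/n)$ for $n\ge1$ and zero for $n=0$. Exchanging the sums gives $C_0L/c$.

Adding Eqs. (D3) and (D5), summed over sites, proves Proposition 2. ∎

## Appendix E: The limit variable $\mathcal X$

Let $X,X'$ be independent with density $\frac14\mathrm{sech}^2(x/2)$. Their characteristic function is $\varphi(\omega)=\pi\omega/\sinh\pi\omega$.

*Variance.* Put $U(x)=\mathbb E\log|x-X'|$. Projecting the kernel onto mean-zero functions gives

$$\sum_n\nu_n^2=\mathrm{Var}\log|X-X'|-2\,\mathrm{Var}\,U(X).$$

For $0<t<1$,

$$\mathbb E|X-X'|^{-t}=\frac{\int_0^\infty\omega^{t-1}\varphi(\omega)^2\,\mathrm d\omega}{\Gamma(t)\cos(\pi t/2)}=\frac{t(1+t)\zeta(1+t)}{(2\pi)^t\cos(\pi t/2)}.$$

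Using $t\zeta(1+t)=1+\gamma_Et-\gamma_1t^2+O(t^3)$, we obtain

$$\mathrm{Var}\log|X-X'|=\pi^2/4-1-\gamma_E^2-2\gamma_1.$$

Let $\Phi$ be analytic and of polynomial growth in the right half-plane. Shifting the contour across one double pole of the density gives

$$\mathbb E\Phi(z+\tfrac12+iX/2\pi)-\mathbb E\Phi(z-\tfrac12+iX/2\pi)=\Phi'(z).$$

Let $\psi$ denote the digamma function. Iterating this identity with $\Phi=\log$ yields

$$\psi(\tfrac12+ix/2\pi)=U(x)-\log2\pi+\tfrac{i\pi}2\tanh(x/2).$$

Now put $\Psi=\gamma_E+\psi(\frac12+iX/2\pi)$ and iterate with $\Phi=\gamma_E+\psi$ and with its square. In terms of harmonic numbers $H_n$,

$$\mathbb E\Psi=\lim_N\Big[H_N-\sum_{n\le N}\psi'(n)\Big]=-1,$$

$$\mathbb E\Psi^2=\lim_N\Big[H_N^2-2\sum_{n\le N}H_{n-1}\psi'(n)\Big]=2-\frac{\pi^2}6.$$

Here we used $\psi'(n)=\sum_{j\ge n}j^{-2}$ and $\sum_{n\le j}H_{n-1}=j(H_j-1)$.

The imaginary part of $\Psi$ has variance $\pi^2/12$, so $\mathrm{Var}\,U(X)=1-\pi^2/12$. It follows that $\mathrm{Var}\,\mathcal X=(8/c^2)\sum\nu_n^2=\sigma_2^2$.

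*The law is not Gumbel.* The following comparison is suggested by Weinstock's inequality for Steklov eigenvalues [12]. On mean-zero functions $f$, the quadratic form of the kernel is

$$\int_0^\infty\big|\mathbb E[f(X)e^{i\omega X}]\big|^2\,\frac{\mathrm d\omega}\omega.$$

The part with $\omega\le N$ is a positive operator with trace $\int_0^N(1-\varphi^2)\,\mathrm d\omega/\omega\le\log N+C$. By Plancherel's theorem, the remaining part has norm at most $C/N$. Therefore

$$\sum_{n\le N}\nu_n\le\log N+C.\tag{E1}$$

The trial function $f=\tanh(x/2)$ has squared norm $1/3$ and gives

$$\nu_1\ge3\int_0^\infty\omega\,\varphi(\omega)^2\,\mathrm d\omega=\frac{9\zeta(3)}{2\pi^2}>\frac12.$$

A centered Gumbel variable is a multiple of $\sum_k(Z_{2k-1}^2+Z_{2k}^2-2)/k$. The cumulants of a series of the type (9) determine its nonzero weights. If $\mathcal X$ were Gumbel, we would have $\nu_{2k-1}=\nu_{2k}=\nu_1/k$, and so $\sum_{n\le N}\nu_n=2\nu_1\log N+O(1)$. This contradicts Eq. (E1). ∎
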